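# Well-posed polynomial Hamiltonian models for surface gravity waves of arbitrary steepness

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-order spectral methods for water waves truncate the Taylor series of the Dirichlet-to-Neumann operator. The truncated models suffer from high-frequency instabilities, which are usually suppressed by a filter tuned to the amplitude of the wave. We show that the filter can be dispensed with. At every order $N$ we add to the truncated Hamiltonian an explicit polynomial counterterm of higher degree. The resulting canonical system, written in the original unknowns, is well-posed in Sobolev spaces and approximates water waves to order $N$. After a reweighting of the Taylor coefficients, its solutions converge geometrically as $N\to\infty$ to any given smooth periodic water wave, however steep, on any compact time interval on which that wave exists as a graph. In infinite depth no reweighting is needed while the slope stays below one. The same construction gives finite-dimensional Hamiltonian spectral schemes that converge without any condition linking the order to the resolution.

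## 1 Introduction

### 1.1 Motivation

Irrotational gravity waves form a canonical Hamiltonian system for the surface elevation $\zeta$ and the trace $\psi$ of the velocity potential [Z, CS]. The costly part of this system is the Dirichlet-to-Neumann operator $G[\zeta]$. Its Taylor coefficients in $\zeta$ are explicit combinations of products and Fourier multipliers. Truncating the series therefore gives a hierarchy of polynomial models that can be integrated with the fast Fourier transform. This is the high-order spectral method [DY, WB, CS].

Ambrose, Bona and Nicholls [ABN1] gave evidence that the first members of this hierarchy are ill-posed in Sobolev spaces. Duchêne and Melinand [DM] identified a mechanism in the quadratic model: its Rayleigh–Taylor coefficient is an operator containing the negative first-order term $-(G_0\psi)|D|\big((G_0\psi)\,\cdot\,\big)$, where $G_0=G[0]$. They inserted a regularizing multiplier at a scale $\delta$, and justified the regularized model for waves of steepness $\epsilon$ when $\delta\gtrsim\epsilon$. Two questions are left open in [DM, §1.4].

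1. *Are there well-posed models of higher order with no regularizing operator?* The search for such models is described there as the original motive of the work. The two examples discussed, one of them due to Saut and Xu [SX], are only quadratic. They either change the unknowns or are not polynomial.
2. *Can water waves be approximated to arbitrary accuracy by going up the hierarchy?* This is conjectured for the regularized hierarchy, with $\epsilon$ small and $\delta\approx\epsilon^N$.

We construct a hierarchy for which both answers are positive, and the second holds without any smallness assumption.

### 1.2 The equations and their counterterms

We work on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\in\{1,2\}$, with unit gravity and a fixed depth $h\in(0,\infty]$. Write $U=(\zeta,\psi)$ and $(f,g)=\int_{\mathbb T^d} fg$. A Hamiltonian $\mathcal H$ generates the system
$$\partial_t\zeta=\delta_\psi\mathcal H,\qquad \partial_t\psi=-\delta_\zeta\mathcal H,\tag{1.1}$$
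which we abbreviate as $\partial_tU=X(U)$. Water waves correspond to
$$\mathcal H_{\rm ww}=\tfrac12(\zeta,\zeta)+\tfrac12(\psi,G[\zeta]\psi).$$
The quadratic part of $\mathcal H_{\rm ww}$ is denoted $\mathcal H_{\rm lin}$. The vertical and horizontal velocities at the surface are
$$B[\zeta,\psi]=\frac{G[\zeta]\psi+\nabla\zeta\cdot\nabla\psi}{1+\nabla\zeta\cdot\nabla\zeta},\qquad V[\zeta,\psi]=\nabla\psi-B[\zeta,\psi]\nabla\zeta .$$

Let $\Theta=(G,B,V,c)$ be a quadruple of symmetric operators, where $V$ has $d$ components and functions act by multiplication. For $W=(u,v)$ set
$$T_\Theta[W,W]=(\omega,G\omega)+2(u,V\cdot\nabla\omega)+(u,cu),\qquad \omega=v-Bu.\tag{1.2}$$
We identify such forms with symmetric $2\times2$ matrices of operators. The well-posedness of water waves rests on the fact that $d^2\mathcal H_{\rm ww}$ has the form (1.2), in which $\omega$ is Alinhac's good unknown. More generally (Lemma A.1), the Hamiltonian $\mathcal H^z=\frac12(\zeta,\zeta)+\frac12(\psi,G[z\zeta]\psi)$ satisfies $d^2\mathcal H^z=T_{\Theta^z}$, with
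$$\Theta^z=\big(G[z\zeta],\ zB[z\zeta,\psi],\ zV[z\zeta,\psi],\ 1+z^2(V\cdot\nabla B)[z\zeta,\psi]\big).\tag{1.3}$$
We write $\Theta_{\rm ww}=\Theta^1$ and $\Theta_0=(G_0,0,0,1)$.

Truncation in $z$ destroys this structure, because the truncation of a square is not a square. Our remedy is to truncate $\Theta^z$ instead, and then to correct the Hamiltonian so that its Hessian is again of the form (1.2), up to smoothing terms.

**Definition 1.1 (Truncations).** A *truncation polynomial of order $N\ge1$* is a real polynomial $q$ with $q(1)=1$ and $q(z)=O(z^{N+1})$ at $0$. Its weights are defined by $\sum_j w_jz^j=(1-q(z))/(1-z)$. For a power series $F^z=\sum_j F^{(j)}z^j$ we set $\langle F^z\rangle_q=\sum_j w_jF^{(j)}$.

Thus $w_j=1$ for $j\le N$, and $w_j=0$ for $j\geq\deg q$. The choice $q=z^{N+1}$ is the usual Craig–Sulem truncation.

Fix a smooth radial function $\varphi$ supported in $\{\frac12\le|\xi|\le2\}$, with $\sum_{j\ge0}\varphi(2^{-j}\xi)^2=1$ for $|\xi|\ge1$. Fix also a smooth, even, compactly supported function $\chi$ with $\chi(0)=1$ and nonnegative Fourier transform. Put $\Delta_j=\varphi(2^{-j}D)$ and $S_j=\chi(2^{-j}D)$. Our models are generated by
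$$\boxed{\ \mathcal H_q(U)=\langle\mathcal H^z\rangle_q(U)+\frac12\sum_{j\ge0}D_q(S_jU)[\Delta_jU,\Delta_jU]\ }\tag{1.4}$$
where
$$\Theta_q=\langle\Theta^z\rangle_q,\qquad D_q=T_{\Theta_q}-\langle T_{\Theta^z}\rangle_q .$$
In terms of the Taylor coefficients of (1.3),
$$\begin{aligned}D_q[W,W]={}&\sum_{i,j,k}(w_iw_jw_k-w_{i+j+k})\,(B^{(i)}u,G^{(j)}B^{(k)}u)\\&-2\sum_{i,j}(w_iw_j-w_{i+j})\Big((B^{(i)}u,G^{(j)}v)+(V^{(j)}u,\nabla(B^{(i)}u))\Big).\end{aligned}\tag{1.5}$$
Each of $G^{(j)}$, $B^{(j)}u$, $V^{(j)}u$ has degree $j$ in $(\zeta,u)$, and the coefficients in (1.5) vanish when the total degree is at most $N$. Hence
$$\mathcal H_q=\tfrac12(\zeta,\zeta)+\tfrac12(\psi,\mathcal G_q[\zeta]\psi),\tag{1.6}$$
where $\mathcal G_q[\zeta]$ is a polynomial in $\zeta$ of degree at most $3(\deg q-1)$. *Its homogeneous parts of degree at most $N$ are exactly those of $G[\zeta]$.* The models are reversible and conserve mass, horizontal impulse and energy.

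For example, let $q=z^2$ and $b=G_0\psi$. Then $\langle\mathcal H^z\rangle_q$ generates the quadratic model of [DM], and
$$D_q[W,W]=(bu,G_0(bu))+(bu,G^{(1)}(bu-2v))-2(u\nabla\psi,\nabla(bu)).$$
The first term cancels the destabilizing term found in [DM].

The same idea gives a spatial discretization. Let $\delta\in(0,1]$ and $J=J(\delta D)$. The symbol is smooth and even, takes values in $[0,1]$, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Define
$$\begin{aligned}\Theta_{q,\delta}(U)&=\Theta_0+J\big(\Theta_q(JU)-\Theta_0\big)J,\\ D_{q,\delta}(U)&=T_{\Theta_{q,\delta}(U)}-T_{\Theta_0}-J\big(T_{\Theta_q(JU)}-T_{\Theta_0}\big)J,\\ \mathcal H_{q,\delta}(U)&=\mathcal H_{\rm lin}(U)+(\mathcal H_q-\mathcal H_{\rm lin})(JU)+\frac12\sum_{2^j>1/(4\delta)}D_{q,\delta}(S_jU)[\Delta_jU,\Delta_jU].\end{aligned}\tag{1.7}$$
Since $J$ commutes with $G_0$ and $\nabla$, the quantity $D_{q,\delta}(U)[W,W]$ depends only on $JU$ and $JW$. So the last sum has at most four nonzero terms, and $\mathcal H_{q,\delta}-\mathcal H_{\rm lin}$ is a function of $JU$. The Fourier modes $|\xi|<2/\delta$ therefore solve a closed finite-dimensional Hamiltonian system, and the others evolve linearly.

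For $\delta=0$ we set $J=\mathrm{Id}$, $\Theta_{q,0}=\Theta_q$ and $\mathcal H_{q,0}=\mathcal H_q$.

### 1.3 Description of the results

We prove three statements. Each of them includes the undiscretized case $\delta=0$.

- Every model is locally well-posed in Sobolev spaces, uniformly in $\delta$, under conditions of ellipticity and of Rayleigh–Taylor type. Data of small size $\epsilon$ satisfy these conditions and give solutions for times of order $1/\epsilon$.
- On that time scale, a model of order $N$ has relative error $O(\epsilon^{N+1}t)$, plus a spectrally small error in $\delta$.
- There is one sequence $q_N$ such that every smooth water wave is approximated with error $O(2^{-N}+\delta^{s-m-2})$. Here $s$ is the regularity of the wave and $m$ is the index of the norm. The limits $N\to\infty$ and $\delta\to0$ may be taken in any manner.

The last statement does not require the Taylor series of $G[\zeta]$ to converge.

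### 1.4 Discussion and prospects

**The counterterm is not a filter.** The operators $S_j$ and $\Delta_j$ in (1.4) run over all dyadic scales, so no cutoff frequency is present. The dispersion relation and the interaction coefficients up to order $N$ are exact at all wavenumbers. The system remains quasilinear, with a linearization of the same form as that of water waves.

**Earlier work.** Besides [DM, SX], well-posed variants of truncated models have been obtained by adding viscosity [ABN2] or strong dispersion [LA], or by working with analytic data [CGSW]. The Isobe–Kakinuma models [Ig] reach arbitrary order, but they are shallow water models and involve an elliptic problem. Convergence at large amplitude is known for a filtered boundary integral method [BHL]. Fourier discretizations of local hyperbolic systems are studied in [DMa]. To our knowledge, no polynomial deep water model beyond quadratic order was known to be well-posed in Sobolev spaces without regularization.

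**Origin of the tools.** The good unknown is due to Alinhac [Al], and our energy estimates follow the pattern of Lannes [La, Chapter 4]. The counterterm is a paradifferential expression in the sense of Bony [Bo]. It is close in spirit to the modified energies of [HIT], although here it modifies the equations. Lemma 3.2 uses the IMS localization identity [Si] in the frequency variable. Analyticity of $G[\zeta]$ goes back to [CM], and its analytic continuation along real deformations, with a view to resummation, to [NR2]. The new step is to prescribe the Hessian by a polynomial counterterm, uniformly in the order and the resolution.

**Limits of the results.** Our models differ from the rectified ones of [DM], so we reach the goal of their conjectures without proving them literally. We treat periodic waves over a flat bottom, claim no uniformity in $h$, and do not optimize Sobolev indices. For steep waves the weights come from Runge's theorem, and their number grows with the slope. Time discretization and rounding errors (see [NR1]) are not studied, and we have run no numerical experiments.

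### 1.5 Outline

Section 2 states the results. Section 3 shows that the Hessians of the models have the structure (1.2). Section 4 proves accuracy and convergence, using two well-posedness propositions established in Section 5. Appendix A collects the facts needed about the water waves system.

## 2 Main results

We use the following notation.

- $\dot H^r=H^r(\mathbb T^d)/\mathbb R$ carries the norm of the mean-free representative, and $\mathbf H^r=H^r\times\dot H^r$ has norm $|\cdot|_r$. The potential $\psi$ and its equation are understood modulo constants.
- The indices $s,m,\sigma$ are integers. A *solution of regularity $s$* on $[0,T]$ belongs to $C([0,T];\mathbf H^{s-1})\cap L^\infty(0,T;\mathbf H^s)$.
- For $L>0$ we set $\mathcal Z_L=\{|\nabla\zeta|_{L^\infty}<L\}$ if $h=\infty$. If $h<\infty$ we set $\mathcal Z_L=\{|\zeta|_{W^{1,\infty}}<L,\ \inf(1+\zeta/h)>1/(1+L)\}$. Every smooth surface lying above the bottom belongs to some $\mathcal Z_L$.

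**Definition 2.1 (Stability).** Let $\Theta_{q,\delta}=(G,B,V,c)$, and let $X$ be the vector field of $\mathcal H_{q,\delta}$. The *Rayleigh–Taylor operator* is
$$\mathfrak a(U)=c(U)+dB(U)[X(U)].$$
We call $U$ *$\alpha$-stable*, with $\alpha>0$, if for all smooth real $f$,
$$(f,\mathfrak a(U)f)\ge\alpha|f|_{L^2}^2,\qquad (f,G(U)f)\ge\alpha|f|^2_{\dot H^{1/2}}.$$

For $\delta=0$ the operator $\mathfrak a$ is multiplication by a function, so the first inequality is a pointwise sign condition.

As for water waves, regularity is measured through the good unknown. For $W=(u,v)$ set
$$\|W\|_U^2=|u|_{L^2}^2+|v-B(U)u|_{\dot H^{1/2}}^2,\qquad \mathcal N_m(U;W)^2=\sum_{|\beta|\le m}\|\partial^\beta W\|_U^2,$$
and let $\mathcal N_s(U)=\mathcal N_s(U;U)$. Since $B(U)$ is bounded on $L^2$ and on $H^{1/2}$,
$$|W|_m\lesssim\mathcal N_m(U;W)\lesssim|W|_{m+1/2}.\tag{2.1}$$

In the following statements, $s_0$ is an integer depending only on $d$.

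**Theorem 2.2 (Well-posedness).** Let $q$ be a truncation polynomial, $\delta\in[0,1]$ and $s\ge s_0$.

(i) Let $U_0\in\mathbf H^s$ be $\alpha$-stable, with $|U_0|_s+\mathcal N_s(U_0)\le M$. There is $T>0$, depending only on $h,q,s,\alpha,M$, such that the system generated by $\mathcal H_{q,\delta}$ has a unique solution of regularity $s$ on $[0,T]$ with datum $U_0$. It remains stable and $\mathcal N_s(U(t))$ remains bounded. On this set of data, the solution map is continuous from $\mathbf H^r$ to $C([0,T];\mathbf H^r)$ for every $r<s$.

(ii) There are $\epsilon_0,T_0,C>0$, independent of $\delta$, with the following property. If $|U_0|_{s+1/2}\le\epsilon\le\epsilon_0$, the solution exists on $[0,T_0/\epsilon]$ and satisfies $|U(t)|_s\le C\epsilon$.

**Theorem 2.3 (Accuracy).** Let $q$ have order $N$, and let $s_0\le m\le s-s_0$. There are $\epsilon_0,T_0,C>0$ such that the following holds for all $\delta\in[0,1]$ and $|U_0|_{s+1/2}\le\epsilon\le\epsilon_0$. The model solution $U$ and the water wave $U_{\rm ww}$ with datum $U_0$ exist on $[0,T_0/\epsilon]$, and
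$$|U(t)-U_{\rm ww}(t)|_m\le C\,t\,\big(\epsilon^{N+2}+\epsilon^2\delta^{s-m-2}\big).$$

**Theorem 2.4 (Convergence).** For every $L>0$ there is a compact set $\Sigma\subset\mathbb C\setminus[1,\infty)$, depending only on $h$ and $L$, with the following property. Write $|q|_\Sigma=\sup_\Sigma|q|$.

Let $s_0\le m\le s-s_0$ and $T>0$. Let $U_{\rm ww}$ be any solution of the water waves system of regularity $s$ on $[0,T]$, with $U_{\rm ww}(0)\in\mathbf H^{s+1/2}$ and $\zeta_{\rm ww}(t)\in\mathcal Z_L$ for all $t$. There are $\kappa,C>0$ such that, whenever $|q|_\Sigma+\delta\le\kappa$, the solution $U$ generated by $\mathcal H_{q,\delta}$ with the same datum exists on $[0,T]$ and satisfies
$$\sup_{[0,T]}|U|_s\le C,\qquad \sup_{[0,T]}|U-U_{\rm ww}|_m\le C\big(|q|_\Sigma+\delta^{s-m-2}\big).$$
If $h=\infty$ and $L<\theta<1$, one may take $\Sigma=\{|z|=\theta\}$.

**Corollary 2.5.** In the setting of Theorem 2.4, let $N$ be large enough and $\delta\ge0$ small enough, independently of each other.

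(a) Suppose that $h=\infty$ and $\sup|\nabla\zeta_{\rm ww}|<\theta<1$. With the Craig–Sulem choice $q=z^{N+1}$, the error is $O(\theta^N+\delta^{s-m-2})$.

(b) In general there is a polynomial $r$, depending only on $h$ and $L$, such that $q=r^{N+1}$ gives the error $O(2^{-N}+\delta^{s-m-2})$. The Hamiltonian then has degree $O(N)$.

(c) There is a sequence $q_N$ of order $N$, independent of the depth and of the wave, that gives the error $O(2^{-N}+\delta^{s-m-2})$.

For $\delta>0$, discarding the modes $|\xi|\ge2/\delta$ changes $U$ by $O(\delta^{s-m})$ in $\mathbf H^m$. Thus Theorem 2.4 and Corollary 2.5 also hold for the finite-dimensional system.

## 3 Technical ingredients

### 3.1 Fields of operators

Let $e_\xi=e^{i\xi\cdot x}$, and let $\mathbf e_l$ be the coordinate vectors. The *entries* of an operator $A$ are defined by $Ae_\xi=\sum_nA(n,\xi)e_{\xi+n}$. We introduce the Banach spaces $\mathcal O^k_\rho\supset\Psi^k_\rho$ with norms
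$$|A|_{\mathcal O^k_\rho}=\sup_{n,\xi}\,\langle n\rangle^\rho\langle\xi\rangle^{-k}|A(n,\xi)|,\qquad |A|_{\Psi^k_\rho}=|A|_{\mathcal O^k_\rho}+\sup_{n,\xi,l}\,\langle n\rangle^\rho\langle\xi\rangle^{1-k}|A(n,\xi+\mathbf e_l)-A(n,\xi)|.$$
Multiplication by a function of $H^\rho$ lies in $\Psi^0_\rho$. The operators $G_0$ and $\partial_l$ lie in $\Psi^1_\rho$, and $J$ is bounded in $\Psi^0_\rho$ uniformly in $\delta$.

**Lemma 3.1.** Let $\rho\ge0$. For $\kappa$ large enough, depending on $d,k,k',r$, the following maps are bounded:

- the inclusion $\mathcal O^k_\kappa\to\mathcal L(H^{r+k},H^r)$;
- the product $\mathcal O^k_{\rho+\kappa}\times\mathcal O^{k'}_{\rho+\kappa}\to\mathcal O^{k+k'}_\rho$, and likewise for the classes $\Psi$;
- the commutator $\Psi^k_{\rho+\kappa}\times\Psi^{k'}_{\rho+\kappa}\to\mathcal O^{k+k'-1}_\rho$.

*Proof.* The first two claims follow from Peetre's inequality, summation in $n$, and the formula
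$$(AA')(n,\xi)=\sum_{n'}A(n-n',\xi+n')A'(n',\xi).$$
In this formula, replace $A(n-n',\xi+n')$ by $A(n-n',\xi)$. Summing differences along a lattice path shows that this factor changes by $O(\langle n-n'\rangle^{-\rho-\kappa}\langle n'\rangle^{1+|k-1|}\langle\xi\rangle^{k-1})$. The new sum is symmetric in $A$ and $A'$, which proves the third claim. ∎

A *domain* is an open, convex, translation-invariant set $\mathcal U\subset\mathbf H^{d+2}$ containing $0$. We use the whole space and the sets
$$\mathcal U(M,L)=\{|U|_{d+2}<M,\ \zeta\in\mathcal Z_L\}.$$
Let $\mathcal U^\sigma=\mathcal U\cap\mathbf H^\sigma$. Since $S_jU$ is an average of translates of $U$, the operator $S_j$ maps $\mathcal U^\sigma$ into itself and does not increase norms. We write $C^\infty(\mathcal U^\sigma;Y)$ for the smooth maps all of whose derivatives are bounded on bounded subsets of $\mathcal U^\sigma$.

A map $U\mapsto A(U)$ is a *field of order $k$* if for every $\rho$ it belongs to $C^\infty(\mathcal U^\sigma;\mathcal O^k_\rho)$ for some $\sigma$. It is a *symbol field* if the same holds with $\Psi^k_\rho$. By Lemma 3.1, orders add under products, and a commutator of symbol fields gains one order.

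A *remainder* is an element of $C^\infty(\mathcal U^\sigma;\mathcal B)$ for some $\sigma$, where $\mathcal B$ is the space of bounded bilinear forms on $\mathbf H^0\times\mathbf H^{-1/2}$.

A family of fields or remainders is *bounded* if the indices $\sigma$ and all the bounds are uniform. It is $O(\eta)$ if it becomes bounded after division by $\eta$. All indices $\sigma$ below depend only on $d$ and $\rho$. The final estimates use finitely many values of $\rho$, determined by $d$.

### 3.2 Prescribing the Hessian

**Lemma 3.2.** Let $D$ be a field of order $1$ of symmetric $2\times2$ matrices, with $D(U)(0,1)=0$. Let $I\subset\mathbb N$. Then
$$\mathcal C(U)=\frac12\sum_{j\in I}D(S_jU)[\Delta_jU,\Delta_jU]$$
belongs to $C^\infty(\mathcal U^\sigma;\mathbb R)$ for some $\sigma$, and
$$d^2\mathcal C(U)=D(U)-\sum_{j\notin I}\Delta_jD(U)\Delta_j+R(U),$$
where $R$ is a remainder. The bounds are linear in those of $D$ and independent of $I$.

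*Proof.* Choose $\sigma$ such that $D$ is smooth on $\mathcal U^\sigma$ with values in the bounded forms on $\mathbf H^{1/2}$. We work on bounded subsets of $\mathcal U^{\sigma+2}$, where $|\Delta_jU|_{1/2}\lesssim2^{-j(\sigma+3/2)}$. The series defining $\mathcal C$ and its derivatives converge geometrically. The Hessian of the $j$-th term, applied to $(W,Z)$, is
$$\begin{aligned}&D(S_jU)[\Delta_jW,\Delta_jZ]+dD(S_jU)[S_jW][\Delta_jU,\Delta_jZ]\\&\quad+dD(S_jU)[S_jZ][\Delta_jU,\Delta_jW]+\tfrac12d^2D(S_jU)[S_jW,S_jZ][\Delta_jU,\Delta_jU].\end{aligned}$$
Let $|W|_0=|Z|_{-1/2}=1$. Then
$$|S_jW|_\sigma\lesssim2^{j\sigma},\quad |S_jZ|_\sigma\lesssim2^{j(\sigma+1/2)},\quad|\Delta_jW|_{1/2}\lesssim2^{j/2},\quad|\Delta_jZ|_{1/2}\lesssim2^j .$$
The last three terms are therefore $O(2^{-j/2})$.

Since $\chi$ is even, $|S_jU-U|_\sigma\lesssim2^{-2j}|U|_{\sigma+2}$. Replacing $D(S_jU)$ by $D(U)$ in the first term thus also costs $O(2^{-j/2})$. Further derivatives in $U$, in directions of $\mathbf H^{\sigma+2}$, obey the same estimates. Hence $d^2\mathcal C-\sum_{j\in I}\Delta_jD\Delta_j$ is a remainder.

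Finally, let $\varphi_j=\varphi(2^{-j}\cdot)$. The entries of $D-\sum_{j\ge0}\Delta_jD\Delta_j$ are those of $D$ multiplied by
$$\mu(n,\xi)=1-\sum_j\varphi_j(\xi+n)\varphi_j(\xi).$$
If $|n|<|\xi|/2$, then $\mu=\frac12\sum_j(\varphi_j(\xi+n)-\varphi_j(\xi))^2\lesssim|n|^2|\xi|^{-2}$. Otherwise $|\mu|\le2$. In both cases $|\mu|\lesssim\langle n\rangle^2\langle\xi\rangle^{-2}$. So this difference is a field of order $-1$, and in particular a remainder. ∎

### 3.3 Hamiltonians of water-wave type

**Definition 3.3.** Let $\mathcal H\in C^\infty(\mathcal U^\sigma;\mathbb R)$ be translation invariant, with $\mathcal H=\mathcal H_{\rm lin}+O(|U|_\sigma^3)$ at $0$. We say that $\mathcal H$ is *of water-wave type* if
$$d^2\mathcal H=T_\Theta+R,$$
where $R$ is a remainder and $\Theta=(G,B,V,c)$ consists of real symmetric symbol fields of orders $1,0,0,0$, with $G1=0$ and $\Theta(0)=\Theta_0$.

Necessarily $R(0)=0$. The linearized vector field is
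$$\Lambda=dX=\Omega(T_\Theta+R),\qquad\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
By Lemma 3.1 there is $\sigma$ such that
$$\Lambda\in C^\infty\big(\mathcal U^\sigma;\mathcal L(\mathbf H^{r+1},\mathbf H^r)\big),\qquad r\in\{0,\tfrac12\}.\tag{3.1}$$

**Lemma 3.4.** For $s\ge2\sigma+2$ we have $X\in C^\infty(\mathcal U^s;\mathbf H^{s-1})$ and $|X(U)|_{s-1}\le C(|U|_{s-1})|U|_s$. The bounds are linear in those of (3.1), and the same holds for the difference of two such vector fields.

*Proof.* We have $X(U)=\int_0^1\Lambda(tU)U\,dt\in\mathbf H^0$, and $X$ commutes with translations. For smooth $U$, differentiate this commutation relation. The derivatives of $X$ are symmetric, so in each term we may put a longest multi-index last. For $|\beta|\ge1$ this gives
$$\partial^\beta X(U)=\Lambda(U)\partial^\beta U+\sum d^n\Lambda(U)[\partial^{\beta_1}U,\dots,\partial^{\beta_n}U]\,\partial^\gamma U.\tag{3.2}$$
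The sum is finite, with $n\ge1$, $\beta_1+\dots+\beta_n+\gamma=\beta$ and $1\le|\beta_i|\le|\gamma|$. In particular $|\beta_i|\le|\beta|/2$.

If $|\beta|\le s-1$, then $|\partial^{\beta_i}U|_\sigma\lesssim|U|_{s-1}$ and $|\partial^\gamma U|_1\lesssim|U|_s$. By (3.1), each term is a smooth function from $\mathcal U^s$ to $\mathbf H^0$ with the stated bound. The identity extends to $\mathcal U^s$ by density. ∎

**Proposition 3.5.**

(i) $\mathcal H_{\rm ww}$ is of water-wave type on every $\mathcal U(M,L)$, with $\Theta=\Theta_{\rm ww}$ and $R=0$.

(ii) For fixed $q$, the Hamiltonians $\mathcal H_{q,\delta}$, $\delta\in[0,1]$, form a bounded family of water-wave type on the whole space, with quadruples $\Theta_{q,\delta}$.

(iii) Given $L$, there is $\Sigma$ as in Theorem 2.4 with the following properties. The $\mathcal H_q$ with $|q|_\Sigma\le1$ form a bounded family of water-wave type on $\mathcal U(M,L)$. Both $\Theta_q-\Theta_{\rm ww}$ and the remainder $R_q$ are $O(|q|_\Sigma)$. For $L'<L$ there is $\delta_0>0$ such that the $\mathcal H_{q,\delta}$ with $|q|_\Sigma\le1$ and $\delta\le\delta_0$ form a bounded family of water-wave type on $\mathcal U(M,L')$.

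*Proof.* Part (i) is contained in Lemmas A.1 and A.2. All our Hamiltonians are translation invariant. Their quadratic part is $\mathcal H_{\rm lin}$, since $w_0=1$ and $D_q(0)=D_{q,\delta}(0)=0$.

*The case $\delta=0$.* By Lemma A.2, the Taylor coefficients of $\Theta^z$ are symbol fields near $0$. Being homogeneous polynomials, they are symbol fields on the whole space. Taking Taylor coefficients in Lemma A.1 gives $d^2\langle\mathcal H^z\rangle_q=\langle T_{\Theta^z}\rangle_q$. Lemma 3.2 with $I=\mathbb N$ then yields
$$d^2\mathcal H_q=\langle T_{\Theta^z}\rangle_q+D_q+R_q=T_{\Theta_q}+R_q .$$

For the uniform bounds, let $\Gamma$ be the contour of Lemma A.2, and put $\Sigma=\{1/z:z\in\Gamma\}$. Since $\Gamma$ avoids $[0,1]$, the set $\Sigma$ is compact and avoids $[1,\infty)$. If $h=\infty$ and $L<\theta<1$, we may take $\Gamma=\{|z|=1/\theta\}$.

We have $\sum_jw_jz^{-j-1}=(1-q(1/z))/(z-1)$. So for $F^z$ holomorphic on and inside $\Gamma$, Cauchy's formula gives
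$$F^1-\langle F^z\rangle_q=\frac1{2\pi i}\oint_\Gamma\frac{q(1/z)}{z-1}\,F^z\,dz.\tag{3.3}$$
Apply this to $\mathcal H^z$, $\Theta^z$ and $T_{\Theta^z}$. Both $\Theta_q-\Theta_{\rm ww}$ and $\langle T_{\Theta^z}\rangle_q-T_{\Theta_{\rm ww}}$ are $O(|q|_\Sigma)$. Hence so is $D_q$, and by Lemma 3.2 so is $R_q$.

*The case $\delta>0$.* In (iii), $J$ maps $\mathcal U(M,L')$ into $\mathcal U(M,L)$ for small $\delta$, because $|J\zeta-\zeta|_{W^{1,\infty}}\lesssim\delta M$. In both (ii) and (iii), the $\Theta_{q,\delta}$ are therefore bounded symbol fields, and $D=D_{q,\delta}$ is a bounded field of order $1$. Lemma 3.2 gives
$$d^2\mathcal H_{q,\delta}=T_{\Theta_{q,\delta}}+JR_q(JU)J+R-\sum_{2^j\le1/(4\delta)}\Delta_jD\Delta_j,$$
where $R$ is a bounded remainder. It remains to show that the last sum has order $-1$ uniformly. Let $\Pi$ be the projection on $|\xi|\le1/(2\delta)$. The entries of the sum are dominated by those of $D\Pi$.

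The matrix $D$ is a fixed noncommutative polynomial in $J$, $G_0$, $\nabla$ and the components of $\Theta_q(JU)$. Each monomial has order at most $1$. The polynomial vanishes if the factors $J$ are replaced by the identity while the argument $JU$ is kept. Writing each factor $J$ as $1-(1-J)$, we see that $D$ is a sum of products $A_1(1-J)A_2$ of total order at most $1$.

An entry of $(1-J)A_2\Pi$ vanishes unless $|\xi|\le1/(2\delta)$ and $|\xi+n|\ge1/\delta$. These conditions force $|n|\ge|\xi|$. Trading $\langle n\rangle^{-2}$ for $\langle\xi\rangle^{-2}$ lowers the order by two, as required. ∎

## 4 Full justification; proof of Theorems 2.3 and 2.4

This section uses Propositions 5.1 and 5.2, whose proofs are independent of it. We take $s_0=2\sigma_1$, where $\sigma_1$ is the index fixed in Section 5.

**Lemma 4.1 (Consistency).** Let $s_0\le m\le s-s_0$, and let $U$ range over a bounded subset of $\mathcal U^s$.

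(a) For fixed $q$ of order $N$ and $\mathcal U=\mathcal U(1,1)$, we have $|X_q(U)-X_{\rm ww}(U)|_{m+1}\lesssim|U|_s^{N+2}$.

(b) In the setting of Proposition 3.5(iii), we have $|X_q(U)-X_{\rm ww}(U)|_{m+1}\lesssim|q|_\Sigma$.

(c) For either family in Proposition 3.5(ii)–(iii), we have $|X_{q,\delta}(U)-X_q(U)|_{m+1}\lesssim\delta^{s-m-2}|U|_s^2$.

*Proof.* By (1.6), $\mathcal H_q-\mathcal H_{\rm ww}$ vanishes to order $N+3$ at $0$. So the derivatives of $X_q-X_{\rm ww}$ up to order $N+1$ vanish there, and (a) follows from Lemma 3.4 and Taylor's formula. Part (b) follows from Proposition 3.5(iii) and Lemma 3.4.

For (c), let $\tilde X=X_q-X_{\rm lin}$, which vanishes to second order at $0$. Let $\mathcal C$ be the last sum in (1.7). Then
$$X_{q,\delta}(U)-X_q(U)=(J-1)\tilde X(JU)+\big(\tilde X(JU)-\tilde X(U)\big)+\Omega\nabla\mathcal C(U).$$
By Lemma 3.4, the first two terms have $\mathbf H^{m+1}$ norms bounded by constant multiples of
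$$\delta^{s-m-2}|\tilde X(JU)|_{s-1}\qquad\text{and}\qquad |U|_{m+2}\,|JU-U|_{m+2}.$$
Both are $O(\delta^{s-m-2}|U|_s^2)$.

For the third term, let $|Z|_{-m-1}=1$ and $D=D_{q,\delta}$. Then
$$d\mathcal C(U)[Z]=\sum_j\Big(D(S_jU)[\Delta_jU,\Delta_jZ]+\tfrac12dD(S_jU)[S_jZ][\Delta_jU,\Delta_jU]\Big).$$
At most four indices contribute, all with $2^j\approx1/\delta$. Since $D(0)=0$, the two terms are $O(\delta^{s-m-2}|U|_s^2)$ and $O(\delta^{2s-\sigma-m-2}|U|_s^2)$. As $s\ge\sigma$, this proves (c). ∎

*Proof of Theorem 2.3.* The proof of Theorem 2.2(ii) applies to any Hamiltonian of water-wave type, and so to $\mathcal H_{\rm ww}$. Both solutions thus exist on $[0,T_0/\epsilon]$, are uniformly stable, and are $O(\epsilon)$ in $\mathbf H^s$. Apply Proposition 5.2 with $\mathcal H=\mathcal H_{q,\delta}$, $U'=U_{\rm ww}$ and
$$F=X_{\rm ww}(U_{\rm ww})-X_{q,\delta}(U_{\rm ww}).\tag{4.1}$$
The exponential factor is bounded on this time interval, and Lemma 4.1(a),(c) bounds $F$. ∎

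*Proof of Theorem 2.4.* The trajectory $\mathcal K=U_{\rm ww}([0,T])$ is compact in $\mathbf H^{s-1}$. It therefore lies in $\mathcal U=\mathcal U(M,L')$ for some $M$ and some $L'<L$. We use the bounded family of Proposition 3.5(iii), and put $\eta=|q|_\Sigma+\delta^{s-m-2}$. No constant below depends on $q$ or $\delta$.

*Step 1: the models are stable near $\mathcal K$.* By (1.7), for $U\in\mathcal K$,
$$\begin{aligned}G_{q,\delta}(U)&=(1-J^2)G_0+J\,G_q(JU)\,J,\\ \mathfrak a_{q,\delta}(U)&=(1-J^2)+J\Big(c_q(JU)+dB_q(JU)[JX_{q,\delta}(U)]\Big)J.\end{aligned}$$
Let $\eta\to0$. By Proposition 3.5(iii) and Lemma 4.1(b),(c), $G_q(JU)$ tends to $G[\zeta]$ as a form on $\dot H^{1/2}$, and the large bracket tends to $\mathfrak a_{\rm ww}(U)$ in $\mathcal L(L^2)$. Both limits are uniform on $\mathcal K$.

The operators $G_0$, $G[\zeta]$ and $\mathfrak a_{\rm ww}(U)$ are uniformly coercive on $\mathcal K$, by Lemma A.3 and compactness. Since $0\le J\le1$, the same holds for $G_{q,\delta}$ and $\mathfrak a_{q,\delta}$ when $\eta$ is small. These operators are uniformly Lipschitz in $U$. So there are $\alpha,\varrho>0$ such that, for small $\eta$, every point within distance $\varrho$ of $\mathcal K$ in $\mathbf H^{s-1}$ is $\alpha$-stable.

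*Step 2: continuation.* By (2.1), $\mathcal N_s(U_{\rm ww}(0))$ is bounded uniformly in $q$ and $\delta$. Let $U$ be the solution given by Proposition 5.1. Consider an interval $[0,t]\subset[0,T]$ on which $|U-U_{\rm ww}|_{s-1}\le\varrho$.

On this interval, (5.1) bounds $\mathcal N_s(U)$, and hence $|U|_s$, by a constant. Proposition 5.2 with (4.1), together with Lemma 4.1(b),(c), then gives $|U-U_{\rm ww}|_m\le C\eta$. By interpolation,
$$|U-U_{\rm ww}|_{s-1}\le C\eta^{1/(s-m)}\le\varrho/2$$
when $\eta$ is small. By continuity and the continuation statement of Proposition 5.1, the solution exists and satisfies these bounds on all of $[0,T]$. ∎

*Proof of Corollary 2.5.* Part (a) follows from the last sentence of Theorem 2.4.

For $R\ge1$ let
$$K_R=\{|z|\le R,\ \operatorname{dist}(z,[1,\infty))\ge1/R\}.$$
These compact sets increase with $R$, and one of them contains $\Sigma$. The complement of $K_R\cup\{1\}$ is connected. Runge's theorem therefore gives a polynomial $f$ with $|f|\le1/(4R)$ on $K_R$ and $|f(1)-1|\le1/2$. Averaging with $\overline{f(\bar z)}$ makes $f$ real.

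The polynomial $r_R(z)=zf(z)/f(1)$ satisfies $r_R(0)=0$, $r_R(1)=1$ and $|r_R|\le1/2$ on $K_R$. For (b), take $r=r_R$ with $\Sigma\subset K_R$. For (c), take $q_N=r_N^{N+1}$. ∎

## 5 Well-posedness results and proof of Theorem 2.2

Let $\mathcal H$ be of water-wave type on a domain $\mathcal U$. We define $\mathfrak a$, $\mathcal N_m$ and $\alpha$-stability as in Section 2. We add to $\alpha$-stability the requirement that $U$ be at distance at least $\alpha$ from the complement of $\mathcal U$ in $\mathbf H^{d+2}$. This is void when $\mathcal U$ is the whole space.

By Lemma 3.4, $\mathfrak a$ is a symmetric symbol field of order $0$, with $\mathfrak a(0)=1$. Fix $\sigma$ large enough for (3.1) and for the finitely many applications of Lemma 3.1 to $\Theta$ below. Then fix $\sigma_1\ge2\sigma+4$ such that $\mathfrak a$ is smooth on $\mathcal U^{\sigma_1-2}$ in the norms used below. All constants in this section are uniform over bounded families of Hamiltonians.

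**Proposition 5.1.** Let $s\ge2\sigma_1$. Let $U_0\in\mathcal U^s$ be stable, with $\mathcal N_s(U_0)<\infty$. Then (1.1) has a unique maximal stable solution of regularity $s$ with datum $U_0$. If $U$ is $\alpha$-stable with $|U|_{s-1}\le M$ on $[0,t]$, then
$$\mathcal N_s(U(t))\le C\,\mathcal N_s(U_0)\exp\Big(C\int_0^t|U|_{s-1}\Big),\tag{5.1}$$
where $C=C(s,\alpha,M)$. Moreover, $U$ then extends to $[0,t+\tau]$ and is $\alpha/2$-stable there with $|U|_{s-1}\le M+1$. The time $\tau>0$ depends only on $s,\alpha,M$ and a bound for $\mathcal N_s(U(t))$.

**Proposition 5.2.** Let $\sigma_1\le m\le s-\sigma_1$. Let $U$ be an $\alpha$-stable solution of (1.1). Let $U'$ take values in $\mathcal U$ and solve $\partial_tU'=X(U')+F$, with $F\in L^\infty(0,T;\mathbf H^{m+1})$. Suppose that both have regularity $s$ and are bounded by $M$ in $\mathbf H^s$. Then $W=U'-U$ satisfies
$$|W(t)|_m\le C\exp\Big(C\int_0^t\big(|U|_s+|U'|_s\big)\Big)\Big(|W(0)|_{m+1}+\int_0^t|F|_{m+1}\Big),$$
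where $C=C(s,\alpha,M)$.

*Proof of Theorem 2.2.* By Proposition 3.5(ii), both propositions apply uniformly in $\delta$. Existence in (i) is Proposition 5.1. Uniqueness and continuous dependence follow from Proposition 5.2 with $m=\sigma_1$ and $F=0$, by interpolation with the $\mathbf H^s$ bound.

For (ii), recall that $\mathfrak a(0)=1$ and $G(0)=G_0$. So a small ball of $\mathbf H^{s-1}$ consists of uniformly stable points. While $U$ stays in this ball, (2.1) and (5.1) give
$$|U(t)|_s\le C\epsilon\exp\Big(C\int_0^t|U|_s\Big).$$
A continuity argument yields $|U(t)|_s\le2C\epsilon$ for $t\le T_0/\epsilon$, if $T_0$ and $\epsilon_0$ are small. ∎

### 5.1 Quasilinearization

Let $\mathcal V=\sum_lV_l\partial_l$. Its transpose is $\mathcal V^*=-\sum_l\partial_lV_l$, so $\mathcal V+\mathcal V^*$ has order $0$. Put
$$\mathsf P=\begin{pmatrix}1&0\\-B&1\end{pmatrix},\qquad\mathsf A=\begin{pmatrix}\mathcal V^*&G\\-c&-\mathcal V\end{pmatrix}.$$
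Then $\mathsf PW=(u,\omega)$. Since $B$ is symmetric, $\mathsf P\Omega\mathsf P^*=\Omega$. Thus (1.2) gives
$$\Lambda=\mathsf P^{-1}\mathsf A\mathsf P+\Omega R.\tag{5.2}$$

**Lemma 5.3.** Let $n\ge1$ and $|\gamma|\le m-1$, with $n=1$ if $|\gamma|=m-1$. On bounded subsets of $\mathcal U^\sigma$,
$$\big\|d^n\Lambda(U)[Y_1,\dots,Y_n]\,\partial^\gamma W\big\|_U\lesssim|Y_1|_\sigma\cdots|Y_n|_\sigma\,\mathcal N_m(U;W).$$

*Proof.* If $|\gamma|\le m-2$, use $\|\cdot\|_U\lesssim|\cdot|_{1/2}$, then (3.1), and finally $|\partial^\gamma W|_{3/2}\lesssim|W|_m$.

Now let $|\gamma|=m-1$, and write $\mathsf P\partial^\gamma W=(\partial^\gamma u,\omega_\gamma)$. We have
$$\partial_l\omega_\gamma=\omega_{\gamma+\mathbf e_l}-[\partial_l,B]\partial^\gamma u.$$
Hence $\mathcal N_m(U;W)$ controls $(\partial^\gamma u,\omega_\gamma)$ in $H^1\times\dot H^{3/2}$.

Denote the derivative in the direction $Y_1$ by a dot. The term $\Omega\dot R\,\partial^\gamma W$ is controlled in $\mathbf H^{1/2}$. Since $\dot{\mathsf P}\mathsf P^{-1}=\dot{\mathsf P}$, the derivative of the first term of (5.2) is $\mathsf P^{-1}(\dot{\mathsf A}+[\mathsf A,\dot{\mathsf P}])\mathsf P$, where
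$$\dot{\mathsf A}+[\mathsf A,\dot{\mathsf P}]=\begin{pmatrix}\dot{\mathcal V}^*-G\dot B&\dot G\\-\dot c+\mathcal V\dot B+\dot B\mathcal V^*&-\dot{\mathcal V}+\dot BG\end{pmatrix}.$$
The lower left entry has order $0$, because
$$\mathcal V\dot B+\dot B\mathcal V^*=[\mathcal V,\dot B]+\dot B(\mathcal V+\mathcal V^*).$$
The other entries have order $1$, and the second column annihilates constants. So this matrix maps $H^1\times\dot H^{3/2}$ to $L^2\times H^{1/2}$, as required. ∎

### 5.2 Energy estimates

We include a viscosity $\nu\in[0,1]$, which is used only to construct solutions:
$$\partial_tU=X(U)+\nu\Delta U.\tag{5.3}$$
Set $E(U;W)=(u,\mathfrak au)+(\omega,G\omega)$. At $\alpha$-stable points, $E(U;W)\approx\|W\|_U^2$.

**Lemma 5.4.** Let $U$ be an $\alpha$-stable solution of (5.3), with $|U|_{\sigma_1}\le M$. Let $W\in L^\infty_t\mathbf H^3$ solve $\partial_tW=\Lambda(U)W+\nu\Delta W+F$, with $F\in L^\infty_t\mathbf H^1$. Then
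$$\frac d{dt}E(U;W)\le C\big(|U|_{\sigma_1}+\nu\big)\|W\|_U^2+C\|F\|_U\|W\|_U,\qquad C=C(\alpha,M).$$

*Proof.* Let $(f_1,f_2)=\mathsf P(F+\Omega RW)$. Since $R(0)=0$,
$$|f_1|_{L^2}+|f_2|_{\dot H^{1/2}}\lesssim\|F\|_U+|U|_\sigma\|W\|_U .$$
We have $\partial_tB=dB[X(U)]+\nu\,dB[\Delta U]$. By (5.2) and the definition of $\mathfrak a$,
$$\partial_tu=G\omega+\mathcal V^*u+\nu\Delta u+f_1,\qquad\partial_t\omega=-\mathfrak au-\mathcal V\omega+\nu\Delta\omega+\nu Ku+f_2,$$
where $K=[\Delta,B]-dB[\Delta U]$ has order $1$. The second equation holds modulo constants, which is harmless since $G1=0$.

Pair these equations with $\mathfrak au$ and $G\omega$. The terms $\pm(\mathfrak au,G\omega)$ cancel. The transport terms are
$$\begin{aligned}2(\mathfrak au,\mathcal V^*u)&=\big(u,([\mathcal V,\mathfrak a]+\mathfrak a(\mathcal V+\mathcal V^*))u\big),\\ 2(G\omega,\mathcal V\omega)&=\big(\omega,([G,\mathcal V]+(\mathcal V+\mathcal V^*)G)\omega\big).\end{aligned}$$
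The operators on the right have orders $0$ and $1$. They are linear in $V$, which vanishes at $U=0$. So these terms are $O(|U|_{\sigma_1}\|W\|_U^2)$. The same bound holds for $(u,(\partial_t\mathfrak a)u)$ and $(\omega,(\partial_tG)\omega)$, because $|\partial_tU|_{\sigma_1-2}\lesssim|U|_{\sigma_1}$.

It remains to treat the viscous terms. Integrate by parts, and use that $[\partial_l,\mathfrak a]$ and $[\partial_l,G]$ have orders $0$ and $1$. These terms are at most $\nu$ times
$$-\alpha|\nabla u|_{L^2}^2-\alpha|\nabla\omega|_{H^{1/2}}^2+C\Big(|u|_{L^2}|\nabla u|_{L^2}+|\omega|_{\dot H^{1/2}}|\nabla\omega|_{H^{1/2}}+|\omega|_{\dot H^1}|u|_{H^1}\Big).$$
By Young's inequality and $|\omega|_{\dot H^1}^2\le|\omega|_{\dot H^{1/2}}|\omega|_{\dot H^{3/2}}$, this is at most $C\|W\|_U^2$. ∎

Let $\mathcal E_s(U)=\sum_{|\beta|\le s}E(U;\partial^\beta U)$. At $\alpha$-stable points it is comparable to $\mathcal N_s(U)^2$.

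**Lemma 5.5.** Let $s\ge2\sigma_1$. Every smooth $\alpha$-stable solution of (5.3) with $|U|_{s-1}\le M$ satisfies
$$\frac d{dt}\mathcal E_s(U)\le C(s,\alpha,M)\big(|U|_{s-1}+\nu\big)\mathcal E_s(U).$$

*Proof.* Apply Lemma 5.4 to $W=\partial^\beta U$.

For $1\le|\beta|\le s$, the source $F$ is the sum in (3.2). In each of its terms $|\gamma|\le s-1$, with equality only if $n=1$. Also $|\partial^{\beta_i}U|_\sigma\lesssim|U|_{s-1}$. Lemma 5.3 therefore gives $\|F\|_U\lesssim|U|_{s-1}\mathcal N_s(U)$.

For $\beta=0$, the source is $F=\int_0^1(\Lambda(tU)-\Lambda(U))U\,dt$. It satisfies the same bound by (3.1). ∎

*Proof of Proposition 5.2.* We have $\partial_tW=\Lambda(U)W+Q+F$, where $Q=X(U')-X(U)-\Lambda(U)W$. By Lemma 3.4, the convexity of $\mathcal U$ and interpolation,
$$|Q|_{m+1}\lesssim|W|_{m+2}^2\lesssim|W|_m|W|_{m+4}\lesssim\big(|U|_s+|U'|_s\big)\,\mathcal N_m(U;W).$$

Let $|\beta|\le m$. By translation invariance, $[\partial^\beta,\Lambda(U)]W$ is a sum of terms
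$$d^n\Lambda(U)[\partial^{\beta_1}U,\dots,\partial^{\beta_n}U]\,\partial^\gamma W,$$
with $n\ge1$, $|\beta_i|\ge1$ and $\sum\beta_i+\gamma=\beta$. Since $m+\sigma\le s$, Lemma 5.3 bounds them in $\|\cdot\|_U$ by $C|U|_s\,\mathcal N_m(U;W)$.

Apply Lemma 5.4 with $\nu=0$ to each $\partial^\beta W$, and sum over $\beta$. Grönwall's lemma and (2.1) conclude the proof. ∎

### 5.3 Proof of Proposition 5.1

Let $U_0$ be $\alpha$-stable, with $|U_0|_{s-1}\le M$.

*Step 1: smoothing the data.* Put $U_0^\nu=J^\nu U_0$, where $J^\nu=J(\nu D)$. For $|\beta|\le s$, let $\omega_\beta=\partial^\beta\psi_0-B(U_0)\partial^\beta\zeta_0$. The corresponding good unknown of $U_0^\nu$ is
$$J^\nu\omega_\beta+[J^\nu,B(U_0)]\partial^\beta\zeta_0+\big(B(U_0)-B(U_0^\nu)\big)J^\nu\partial^\beta\zeta_0 .$$
The first term tends to $\omega_\beta$ in $\dot H^{1/2}$. The second is bounded in $H^1$ and tends to $0$ in $L^2$. The third is $O(\nu\cdot\nu^{-1/2})$ in $H^{1/2}$. Hence $\mathcal E_s(U_0^\nu)\to\mathcal E_s(U_0)$.

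*Step 2: uniform existence.* For $\nu>0$, Lemma 3.4 shows that (5.3) is a semilinear heat equation whose nonlinearity loses one derivative. Duhamel's formula gives a local solution $U^\nu$ with datum $U_0^\nu$. It can be continued as long as it is bounded in $\mathbf H^s$ and stays away from the boundary of $\mathcal U$. It is smooth: the bound in Lemma 3.4 is linear in the top norm, so each further derivative is propagated by induction and the singular Grönwall lemma.

Suppose that $U^\nu$ is $\alpha/2$-stable with $|U^\nu|_{s-1}\le M+1$ on $[0,t]$, where $t\le1$. Lemma 5.5 then bounds $\mathcal E_s(U^\nu)$. It therefore bounds $|U^\nu|_s$ and $|\partial_tU^\nu|_{s-2}$, uniformly in $\nu$. By interpolation,
$$|U^\nu(t)-U_0^\nu|_{s-1}\lesssim t^{1/2}.$$
The operators $\mathfrak a$ and $G$ are Lipschitz functions of $U\in\mathbf H^{s-1}$. So, for small $\nu$, the two assumptions persist on an interval $[0,\tau]$, with $\tau$ depending only on $s,\alpha,M$ and a bound for $\mathcal N_s(U_0)$.

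*Step 3: the limit.* By the Arzelà–Ascoli theorem, a subsequence of $U^\nu$ converges in $C([0,\tau];\mathbf H^{s-1})$ to a solution $U$ of (1.1) of regularity $s$.

At each time, the operators $\mathfrak a$, $G$ and $B$ converge in norm. The derivatives $\partial^\beta\zeta^\nu$ and the good unknowns converge weakly in $L^2$ and $\dot H^{1/2}$. Lower semicontinuity, Step 1 and Lemma 5.5 give
$$\mathcal E_s(U(t))\le\mathcal E_s(U_0)\exp\Big(C\int_0^t|U|_{s-1}\Big),\qquad 0\le t\le\tau,$$
where $C=C(s,\alpha,M)$. The solution is unique by Proposition 5.2.

We may now restart the construction at any later time at which $U$ is $\alpha$-stable with $|U|_{s-1}\le M$. The last inequality has no prefactor, so it concatenates over successive intervals. It also keeps their length bounded below on bounded time intervals. This proves (5.1) and the continuation statement. ∎

## Appendix A. The water waves system

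Let $\Phi$ be the harmonic function in $\{-h<y<\zeta(x)\}$ with trace $\psi$ and square-integrable gradient. If $h<\infty$, it satisfies $\partial_y\Phi=0$ on the bottom. Then
$$G[\zeta]\psi=(\partial_y\Phi-\nabla\zeta\cdot\nabla_x\Phi)|_{y=\zeta},\qquad (V,B)=(\nabla_x\Phi,\partial_y\Phi)|_{y=\zeta}.$$
The variational derivatives of the Hamiltonian are [Z, CS]
$$\delta_\psi\mathcal H_{\rm ww}=G[\zeta]\psi,\qquad\delta_\zeta\mathcal H_{\rm ww}=\zeta+\tfrac12|\nabla\psi|^2-\tfrac12(1+|\nabla\zeta|^2)B^2.$$

**Lemma A.1.** If $z$ is real and the surface $z\zeta$ lies above the bottom, then $d^2\mathcal H^z=T_{\Theta^z}$.

*Proof.* Consider first $z=1$. The derivative of $\Phi$ in the direction $(u,v)$ is harmonic, with trace $\omega=v-Bu$. Differentiating the definition of $G$ gives Lannes' formula [La, Chapter 3]:
$$g:=d(G[\zeta]\psi)[u,v]=G[\zeta]\omega-\nabla\cdot(Vu).$$
The derivative of $\delta_\zeta\mathcal H_{\rm ww}$ is then
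$$u+V\cdot\nabla v-BV\cdot\nabla u-Bg=(1+V\cdot\nabla B)u+V\cdot\nabla\omega-Bg .$$
Pairing these two expressions with $v$ and $u$, and adding, gives (1.2). For general $z$, apply the result to the kinetic energy at $(z\zeta,\psi)$ in the direction $(zu,v)$. ∎

**Lemma A.2.** Given $L$, there is a smooth Jordan curve $\Gamma$ enclosing $[0,1]$, depending only on $h$ and $L$, such that the following holds for every $M$.

For $z$ on and inside $\Gamma$, the components of $\Theta^z$ form bounded families of complex symbol fields on $\mathcal U(M,L)$, of orders $1,0,0,0$. The functions $\mathcal H^z$ are bounded in $C^\infty(\mathcal U^{d+2};\mathbb C)$. All of them are holomorphic in $z$ near this closed region.

If $h=\infty$, any such curve contained in the strip $|\operatorname{Im}z|<1/L$ will do.

*Proof.* *Step 1: complex surfaces.* Let $\vartheta=1+y/h$ and $\lambda=1+\zeta/h$, both equal to $1$ if $h=\infty$. The map $y\mapsto y+\vartheta\zeta$ sends $\mathbb T^d\times(-h,0)$ onto the fluid domain. It transforms the Dirichlet form into $\int A\nabla f\cdot\nabla g$, where
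$$A=\begin{pmatrix}\lambda I&-\vartheta\nabla\zeta\\-\vartheta\nabla\zeta^{\top}&(1+\vartheta^2\nabla\zeta\cdot\nabla\zeta)/\lambda\end{pmatrix}.$$
Consider complex $\zeta$ in a bounded subset of $W^{2,\infty}$ such that, for some $\kappa>0$,
$$\operatorname{Re}A\ge\kappa,\qquad|\lambda|\ge\kappa,\qquad|1+\nabla\zeta\cdot\nabla\zeta|\ge\kappa.\tag{A.1}$$

If $h<\infty$, these conditions hold uniformly in a complex $W^{1,\infty}$-neighbourhood of $\mathcal Z_L$ of fixed radius. Moreover $z\mathcal Z_L\subset\mathcal Z_L$ for $z\in[0,1]$. So we can take for $\Gamma$ the boundary of a thin neighbourhood of $[0,1]$.

If $h=\infty$, the quadratic form of $\operatorname{Re}A$ at $(a,b)\in\mathbb C^d\times\mathbb C$ is
$$|a-b\operatorname{Re}\nabla\zeta|^2+(1-|\operatorname{Im}\nabla\zeta|^2)|b|^2.$$
So (A.1) holds whenever $|\operatorname{Im}\nabla\zeta|$ stays uniformly below $1$.

In both cases, $z\zeta$ satisfies (A.1) uniformly for $z$ near the region bounded by $\Gamma$, and for $\zeta$ in a complex neighbourhood of the surfaces in $\mathcal U(M,L)$.

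*Step 2: two estimates.* Under (A.1), the Lax–Milgram theorem gives the $A$-harmonic extension $f^\flat$ of $f$. It depends holomorphically on $\zeta$, and $|\nabla f^\flat|_{L^2}\lesssim|f|_{\dot H^{1/2}}$. For any extension $\tilde g$ of $g$,
$$(Gf,g)=\int A\nabla f^\flat\cdot\nabla\tilde g.$$
Thus $G$ is symmetric and holomorphic in $\zeta$, and
$$|(Gf,g)|\lesssim|f|_{H^{1/2}}|g|_{H^{1/2}}.\tag{A.2}$$
This already gives the claim about $\mathcal H^z$.

Let $f,g$ be smooth, and let $Y$ be a smooth complex vector field on $\mathbb T^d$. Difference quotients in $x$ show that $\nabla\nabla_xf^\flat\in L^2$. So $Y\cdot\nabla_xf^\flat$ is an admissible extension of $Y\cdot\nabla f$, and likewise for $g$. With these extensions, the terms with second derivatives in the sum below combine into
$$\int Y\cdot\nabla_x(A\nabla f^\flat\cdot\nabla g^\flat)-(Y\cdot\nabla_xA)\nabla f^\flat\cdot\nabla g^\flat.$$
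One integration by parts gives
$$|(G(Y\cdot\nabla f),g)+(Gf,Y\cdot\nabla g)|\lesssim|Y|_{W^{1,\infty}}|f|_{H^{1/2}}|g|_{H^{1/2}}.\tag{A.3}$$

*Step 3: the entries of $G$.* By (A.2), $|G(n,\xi)|\lesssim\langle\xi\rangle\langle n\rangle^{1/2}$. In (A.3), take $f=e_\xi$, $g=e_{-\xi-n-\mathbf e_l}$ and $Y=e^{ix_l}\mathbf e_k$. This gives
$$\big|\xi_kG(n,\xi+\mathbf e_l)-(\xi+n+\mathbf e_l)_kG(n,\xi)\big|\lesssim\langle\xi\rangle\langle n\rangle^{1/2}.$$
Choosing $k$ with $|\xi_k|$ maximal, we obtain $|G(n,\xi+\mathbf e_l)-G(n,\xi)|\lesssim\langle n\rangle^{3/2}$. For $\xi=0$ this bound follows from the previous one. So $\zeta\mapsto G[\zeta]$ is bounded into $\Psi^1_{-3/2}$. It is holomorphic into this weighted $\ell^\infty$ space because its entries are holomorphic.

Translation invariance reads
$$G[\zeta(\cdot+x_0)](n,\xi)=e^{in\cdot x_0}G[\zeta](n,\xi).$$
Differentiating in $x_0$ expresses $(in)^\beta G[\zeta](n,\xi)$ as a sum of entries of operators $d^kG[\zeta][\partial^{\beta_1}\zeta,\dots,\partial^{\beta_k}\zeta]$. Apply Cauchy's estimates on a slightly smaller complex neighbourhood. We find that $G$ is bounded and holomorphic into $\Psi^1_\rho$ when $\zeta$ is bounded in $H^\sigma$, with $\sigma>\rho+4+d/2$.

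*Step 4: the other components.* By Lemma 3.1, $G[\zeta]\psi$ is bounded and holomorphic into any given Sobolev space, provided that $\sigma$ is large enough. By (A.1) and the algebra property, the same holds for $B$, $V$ and $V\cdot\nabla B$. The corresponding multiplication operators thus lie in $\Psi^0_\rho$. Substitute $z\zeta$ for $\zeta$. Cauchy's estimates then bound all derivatives in $U$. ∎

The last lemma is Wu's theorem [Wu]; see also [La, Chapter 4]. We recall the short proof in our setting.

**Lemma A.3.** Along any solution of the water waves system of regularity $s\ge s_0$, the operator $G[\zeta]$ is coercive on $\dot H^{1/2}$, and $\mathfrak a_{\rm ww}=1+\partial_tB+V\cdot\nabla B$ is positive.

*Proof.* The first claim follows from $(f,Gf)=\int A\nabla f^\flat\cdot\nabla f^\flat$ and the trace inequality.

For the second, the vertical component of Euler's equation gives $\mathfrak a_{\rm ww}=-\partial_yp|_{y=\zeta}$, where $p$ is the pressure. We have $-\Delta p=|\nabla^2\Phi|^2\ge0$ in the fluid and $p=0$ on the surface. If $h<\infty$, then $\partial_yp=-1$ on the bottom. If $h=\infty$, then $p\to+\infty$ as $y\to-\infty$. In either case $p$ is nonconstant and attains its minimum on the surface. Hopf's lemma gives $-\partial_yp>0$ there. ∎
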